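# Parametrized universality of one-counter nets: five states and the exact ambiguity thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almagor, Boker, Hofman and Totzke proved that initial-value universality and bounded universality of one-counter nets are undecidable. We show that both problems are undecidable with five states, and we determine how much ambiguity each undecidability result needs. Bounded universality is undecidable for linearly ambiguous nets and decidable for finitely ambiguous ones. Initial-value universality is PSPACE-complete for polynomially ambiguous nets, so its undecidability requires exponential ambiguity. As a by-product, positivity of max-plus automata is undecidable with three states.

## 1. Problems and results

A *one-counter net* has a finite state set Q, an initial state q₀, a set of accepting states, and finitely many transitions p –(a,e)→ q, where a is a letter and e ∈ ℤ is the *effect*. The effect of a path is the sum of the effects of its transitions. A path is *accepting* if it leads from q₀ to an accepting state. It is a *run from counter value c* if c plus the effect of each prefix is nonnegative. The run is *b-bounded* if all these counter values are at most b.

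- **Initial-value universality (IVU).** Is there c such that every word has an accepting run from c?
- **Bounded universality (BU).** Given c₀, is there b such that every word has a b-bounded accepting run from c₀?

A net is *finitely*, *linearly* or *polynomially ambiguous* if every word w has O(1), O(|w|) or |w|^O(1) accepting paths, respectively. Unbounded ambiguity grows at least linearly, and superpolynomial ambiguity grows exponentially [12].

### Previous results

The main theorem of [1] is that IVU and BU are undecidable. Its nets are exponentially ambiguous and have a state for each line of the simulated counter machine. The same paper proves decidability for one-letter alphabets and for unambiguous nets. I know of no later improvement of these decidability boundaries.

Ordinary universality, with neither parameter quantified, is Ackermann-complete [5]. Language inclusion in boundedly ambiguous vector addition systems is decidable [2].

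### New results

**Theorem 1.** IVU and BU are undecidable for nets with five states, all accepting.

**Theorem 2.** BU is undecidable for linearly ambiguous nets. This holds under either of the following further restrictions:

- (a) there are seven states, all accepting, and every simple cycle is a self-loop;
- (b) there are two letters and all effects are in {−1,0,1}.

The next two theorems show that the ambiguity in Theorem 2 is optimal, and that no analogous strengthening exists for IVU.

**Theorem 3.** BU is decidable for finitely ambiguous nets. More generally, it is decidable for inputs in which the number of accepting runs from c₀ per word is bounded.

**Theorem 4.** IVU is PSPACE-complete for polynomially ambiguous nets with binary-encoded effects. If such a net has n states, has effects bounded in absolute value by W ≥ 1, and is universal from some initial value, then a value W²·2^O(n³) suffices.

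| Ambiguity | IVU | BU |
|---|---|---|
| finite | PSPACE-complete | decidable |
| linear or polynomial | PSPACE-complete | undecidable with 7 states |
| unrestricted | undecidable with 5 states | undecidable with 5 states |

A *max-plus automaton* maps a word w to the largest weight f(w) of an accepting path on w. *Positivity* asks whether f(w) ≥ 0 for all w. Daviaud, Guillon and Merlet [3] proved it undecidable with 553 states and left the range from 2 to 552 open. Oka [9] recently proved decidability for two states. Our construction settles the rest of the range.

**Corollary 5.** Positivity, and hence comparison, of max-plus automata with integer weights is undecidable with three states, all initial and final.

### Borrowed ideas and conventions

The use of repeated rounds and an accepting sink in Section 2.2 follows [1]. Detecting faulty steps through a conserved sum is standard for reset nets and lossy counter machines [4,7]. Representing faulty counters by the runs of a net comes from [5]. The first step of Section 4 is a version of a reduction in [2]. The deletion edges of Section 5 are inspired by stabilization for distance automata [11].

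Throughout, M is a deterministic two-counter machine with locations 1,…,m. It starts at location 1 with both counters zero. An instruction halts, or increments a counter and jumps, or branches on whether a counter is zero and decrements it if it is not.

Call M *bounded* if its counters stay bounded along its run. Boundedness is undecidable. Otherwise we could decide halting [8], because an unbounded machine does not halt, and a bounded one can be simulated until it halts or repeats a configuration.

## 2. Five states

### 2.1 A counter machine in three min-plus registers

A *rule* is a map ρ: ℤ³ → ℤ³ in which each coordinate ρ(v)_j is the minimum of a nonempty finite set of *terms*. A term has the form v_i + e or e, with e ∈ ℤ. Given an initial vector, a sequence of rules is *legal* if all vectors it visits lie in ℕ³. Write **1** = (1,1,1).

**Lemma 6.** From M one can compute a finite set of rules and an initial vector C**1** ∈ ℕ³ such that:

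1. if M is bounded, legal sequences reach only finitely many vectors;
2. if M is unbounded, legal sequences reach t**1** for every t ≥ C.

*Proof.* Put L = 9m, C = 10L, and

d = (4,1,−5), E₁ = (2,−1,−1), E₂ = (−1,2,−1), E₃ = (−1,−1,2).

These four vectors have coordinate sum zero, and

E₁ = 2E₃ + d, E₂ = −3E₃ − d. (1)

Set (γ₁,γ₂,γ₃) = (2,−3,1) and A(s,X) = s·d + LX·E₃. For 1 ≤ s ≤ m and X,t ∈ ℤ, say that v *encodes (s,X) at level t* if

v = t**1** + A(s,X) + kL·d for some k ∈ ℤ.

Since **1**, d, E₃ are linearly independent and m < L, the vector v determines t, s, X and k. We represent the configuration of M with location s and counters x₁,x₂ by the pair (s, 2^x₁·(−3)^x₂).

There are four kinds of rules.

- **Slide(i,i′)**, for i ≠ i′. Replace v_i by min(v_i, v_i′ + C). Then add Ld if i < i′, and −Ld otherwise.
- **Jump(s,s′,j,j′,r)**. Subtract A(s,r). Replace both coordinates other than j by their minimum. Swap coordinates j and j′. Add A(s′,r).
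- **Border(j,i,i′)**, for any j and i ≠ i′. Replace v_j by min(v_j,C). Then move one unit from coordinate i to coordinate i′.
- **Restart**. Replace v by (1 + min_j v_j)**1** + A(1,1).

We include only the following jumps. For a move of M from s to s′ acting on counter i, the triple (j,j′,r) is:

- (3,i,0) for an increment;
- (i,3,0) for a decrement;
- any (i,i,r) with 0 < r < |γ_i| for a successful zero test.

A step is *exact* if taking the minima lowers no coordinate. For a restart this means that all three coordinates are equal. A step other than a restart preserves the coordinate sum if it is exact, and decreases the sum otherwise. A restart changes the sum by +3 if it is exact, and by less otherwise.

Let Δ_j(v) = v_i − v_i′, where i < i′ are the indices other than j. Then Δ_j(E_j) = 0 and Δ_j(d) ∈ {3,6,9}. Suppose v encodes (s̃,X) at level t, and 0 ≤ r ≤ 2. We need two facts.

**(A)** *If Jump(s,s′,j,j′,r) is exact at v, then s̃ = s and X = r + γ_j Y for an integer Y. The result encodes (s′, r + γ_j′ Y) at level t, with |k| ≤ |Y|.*

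Exactness says that Δ_j vanishes on

v − A(s,r) = t**1** + (s̃ − s)d + L((X − r)E₃ + kd).

Since |(s̃ − s)Δ_j(d)| < L, reduction modulo L gives s̃ = s. Thus (X − r)E₃ + kd is an integer vector of sum zero on which Δ_j vanishes, so it equals Y·E_j for an integer Y. By (1), X = r + γ_j Y. The jump produces t**1** + A(s′,r) + LY·E_j′, and (1) gives the claim.

**(B)** *If s̃ = s and X = r + γ_j Y, then exact slides lead from v to v° = t**1** + A(s,r) + LY·E_j. Every jump with parameters s, j, r is exact at v°.*

By (1), v° − v = qLd for an integer q. Also |Δ_j(v°)| ≤ 9m + 6L ≤ C. Let i < i′ be the indices other than j. If q > 0, then Δ_j(v) ≤ C, so Slide(i,i′) is exact and decreases q by one. If q < 0, use Slide(i′,i) symmetrically. Finally, Δ_j(v° − A(s,r)) = 0, so the jump is exact.

Exact slides change only k. Hence exact slides and jumps can follow the run of M, and cannot deviate from it.

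*Suppose M is bounded.* Consider exact slides and jumps starting from t**1** + A(1,1). The values X are bounded independently of t, and so are the values k after jumps, by (A). An exact slide increasing k requires Δ_j(v) ≤ C for some j, which bounds k from above. An exact slide decreasing k similarly bounds k from below. So all vectors reached satisfy ‖v − t**1**‖∞ ≤ B₀, with B₀ independent of t. None of them admits an exact restart, because its d-coefficient s + kL is nonzero.

Now take two consecutive restarts, producing levels t and t′, and hence sums 3t and 3t′. Consider the steps after the first restart, up to and including the second. If one of them is inexact, then 3t′ < 3t + 3, so t′ ≤ t. If all are exact, then t′ = t + 1, and by the preceding paragraph they include a border step. Just before the first border step some coordinate is at most C, so t ≤ C + B₀.

The first restart of a sequence produces a level at most C + 1. Therefore the sum never exceeds 3(C + B₀ + 1), which proves part 1.

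*Suppose M is unbounded.* We go legally from t**1** to (t+1)**1**, for any t ≥ C. Restart, which is legal, and simulate M by exact slides and jumps. Each such step lowers the smallest coordinate by at most C, since ‖Ld‖∞ ≤ 5L and ‖A(s,r)‖∞ ≤ 5L. The simulation visits infinitely many vectors of sum 3t + 3. It therefore legally reaches

S = {v ∈ ℕ³ : v₁ + v₂ + v₃ = 3t + 3 and min_j v_j ≤ C}.

Any transfer of one unit between two vectors of S is an exact border step. These transfers connect S: we can empty a smallest coordinate, and the vectors with a zero coordinate form the boundary of a triangle. Move within S to (t+1)**1** + qLd, where q = ⌊(t+1)/(5L)⌋. Then q applications of Slide(2,1) legally reach (t+1)**1**. ∎

### 2.2 Proof of Theorem 1

Add a dummy coordinate v₀ = 0. Write constant terms as v₀ + e, and let ρ(v)₀ consist of the single term v₀ + 0.

The net has states p₀, p₁, p₂, p₃, h, all accepting, with p₀ initial. Its letters are the rules of Lemma 6 and a separator #. Its transitions are:

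1. p_i –(ρ,−e)→ p_j, for each term v_i + e of ρ(v)_j;
2. p_i –(ρ,r)→ p₀, for each such term and each r with 1 ≤ r ≤ −e;
3. p₀ –(#,−1)→ p₀, and p₀ –(#,−1−C)→ p_j for j = 1,2,3;
4. p_j –(#,0)→ h for j = 1,2,3, and a zero-effect loop at h on every letter.

In particular, p₀ has a zero-effect loop on every rule.

*Suppose M is bounded.* Let B bound all legally reachable coordinates. We show that every word labels a path from p₀ whose prefix effects lie in [−B−1, 0].

If u is legal and leads to v, then for each j there is such a path on #u that ends in p_j with effect −1 − v_j. This follows by induction on u, choosing a minimizing term at each step.

If u is illegal, write u = u′ρu″, where u′ is the longest legal prefix and leads to v. Some term of ρ satisfies v_i + e < 0. Read #u′ into p_i with effect −1 − v_i. Then take a transition of type 2 with r = v_i + 1 ≤ −e, and stay in p₀. The total effect is zero.

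On an arbitrary word, wait in p₀ until the first #. Traverse illegal blocks #u as just described. On the first legal block, if there is one, go to p₁, and enter h if another # follows. This proves the claim.

*Suppose M is unbounded.* Given c, choose a legal u leading to t**1** with t ≥ c. Let u′ be a prefix of u, leading to v. Every path from p₀ on #u′ ends in some p_j with effect at most −1 − v_j. This follows by induction. For type 1 use ρ(v)_j ≤ v_i + e, and for type 2 use v_i + e ≥ 0.

Consequently, a run on #u from p₀ with counter at most c must end in p₀ with a strictly smaller counter. So (#u)^(c+1) has no run from c.

Thus the net satisfies IVU exactly when M is bounded.

For BU, negate all effects and take c₀ = 0. The b-bounded runs of the new net are the paths of the old net with prefix effects in [−b,0]. By the two cases above, BU holds exactly when M is bounded. ∎

### 2.3 Proof of Corollary 5

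We may assume that if M halts, it does so at the halting location m with both counters zero. Work over ℤ³, starting from A(1,1). Use only slides, jumps, and the modified restart

v ↦ (1 + min_j (v − A(m,1))_j)**1** + A(1,1).

This restart is exact when v − A(m,1) is a multiple of **1**.

If the word w leads to v, put f(w) = max_j (A(1,1) − v)_j. None of these rules has a constant term. So the vector A(1,1) − v starts at zero and evolves by 3×3 max-plus matrices. Hence f is computed by a three-state automaton with all states initial and final.

If M halts, (A) and (B) give a sequence reaching A(m,1). One restart then gives f = −1.

If M does not halt, exact slides and jumps from t**1** + A(1,1) never reach an encoding of (m,1). So before or at each restart there is an inexact step since the previous restart, or since the beginning. As in Lemma 6, the level never increases. The coordinate sum therefore stays at most 0. Since A(1,1) has sum 0, we get f(w) ≥ 0 for all w. ∎

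## 3. Bounded universality with linear ambiguity

Returning to p₀ makes the net above exponentially ambiguous. We now give a reduction in which each run performs only one check.

### 3.1 A reset system

A *reset rule* is a triple (g,f,R) with g,f ∈ ℕ⁴ and R ⊆ {1,2,3,4}. It is enabled at v ∈ ℕ⁴ if v ≥ g. It sets coordinate j to f_j if j ∈ R, and to v_j − g_j + f_j otherwise. The step is *exact* if v_j = g_j for all j ∈ R.

The four coordinates hold the location of M (or 0), its two counters, and a reserve. We use the rules below, where s → s′ ranges over the relevant moves of M. Rules for counter 2 are symmetric to those for counter 1.

| Rule | g | f | R |
|---|---|---|---|
| start | (0,0,0,0) | (1,0,0,0) | {1,2,3} |
| increment counter 1, s → s′ | (s,0,0,s′+1) | (s′,1,0,s) | {1} |
| decrement counter 1, s → s′ | (s,1,0,s′) | (s′,0,0,s+1) | {1} |
| counter 1 is zero, s → s′ | (s,0,0,s′) | (s′,0,0,s) | {1,2} |
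| abort (1 ≤ s ≤ m, 0 ≤ r ≤ m) | (s,0,0,r) | (0,0,0,s+r) | {1,4} |
| clear counter 1 | (0,1,0,0) | (0,0,0,1) | {1} |
| leak, denoted a | (0,0,0,1) | (0,0,0,0) | ∅ |

The next lemma is a variant of the undecidability of boundedness for reset nets [4].

**Lemma 7.** If M is bounded, only finitely many vectors are reachable from 0. Otherwise every (0,0,0,n) is reachable from 0 without leaks.

*Proof.* An exact start increases the coordinate sum by one, and a leak decreases it by one. All other exact steps preserve it. An inexact step loses at least one further unit.

Suppose the two counters of M always sum to at most β. Let the coordinate sum be n just after a start. It can exceed n after the next start only if that start and all intervening steps are exact, and none is a leak. In that case the steps follow the run of M until an abort. An abort must occur, since an exact start needs first coordinate 0. Exactness of the abort gives n ≤ β + 2m. So the sum never exceeds β + 2m + 1.

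Suppose M is unbounded. From (0,0,0,n), start and simulate M exactly while the reserve exceeds m. Eventually the reserve is at most m. Abort exactly and clear both counters. The result is (0,0,0,n+1). ∎

### 3.2 Proof of Theorem 2

The net reads rule sequences backwards. Its letters are the reset rules and an end marker ⊣. Its states are ι, z, p₁, p₂, p₃, p₄, h, all accepting. It starts in ι with c₀ = 0. For every letter σ and every rule ρ = (g,f,R), it has these transitions:

- ι –(σ,0)→ z and ι –(σ,m+1)→ p₁;
- z –(ρ,0)→ z, and z –(ρ,r)→ p_j for 1 ≤ r ≤ g_j;
- p_j –(ρ, g_j − f_j)→ p_j for j ∉ R, **except** that the a-loop at p₁ has effect +1;
- p_j –(ρ, −f_j − 1)→ h for j ∈ R;
- p_j –(⊣,−1)→ h for every j, and h –(σ,0)→ h.

Every simple cycle is a self-loop. The states p_j and h are deterministic. So a path on a given word is determined by its first transition and by when and how it leaves z. Hence the net is linearly ambiguous.

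For a sequence ρ₁…ρ_k executed from 0, let vⁱ be the vector after i steps, whenever it is defined.

*Suppose M is unbounded.* Given b, let ρ₁…ρ_k first reach (0,0,0,b+1) without leaks and then perform b+1 leaks. Consider the word σρ_k…ρ₁⊣, with σ arbitrary.

The path that enters p₁ on σ exceeds b during the following block of a's. Every other run begins by entering z. If such a run is in p_j just after reading ρ_i, its counter is at most (vⁱ⁻¹)_j. This holds on entry to p_j because ρ_i is enabled, and it is preserved by the ordinary loops. The exceptional loop is never used, because z cannot enter p₁ on a and there are no later leaks.

To enter h on ρ_i, the run would need a counter of at least f_j + 1 = (vⁱ)_j + 1. To enter h on ⊣, it would need at least 1 = (v⁰)_j + 1. Both are impossible, and z cannot read ⊣. So the word has no b-bounded run.

*Suppose M is bounded.* Let B bound all reachable coordinates, and put b = 2B + m + 1. An executable sequence contains at most B consecutive leaks.

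Words with no ⊣ after the first position are accepted in ι or z. Every other word has the form σρ_k…ρ₁⊣w, with k ≥ 0. It suffices to reach h by a b-bounded run.

If ρ₁…ρ_k is executable, enter p₁ on σ. After the following block of a's, the counter lies in [m+1, m+1+B]. The next letter is ⊣ or a rule with 1 ∈ R and f₁ ≤ m. So the run enters h.

Otherwise let ρ_ℓ be the first rule that is not enabled. Let v be the vector before it, and choose j with v_j < g_j. Wait in z, and on reading ρ_ℓ enter p_j with counter v_j + 1.

- If j ≠ 1, then as long as the run stays in p_j, its counter just before reading ρ_i is (vⁱ)_j + 1 ≤ B + 1. It therefore enters h at the first rule that resets j, or at ⊣ if there is none.
- If j = 1, the same holds, except that the counter gains at most B additional units on one block of leaks before the run enters h.

The run is b-bounded in both cases. This proves (a).

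For (b), let W bound the absolute effects, and choose a surjection from {0,1}^ℓ onto the alphabet, for a suitable ℓ. Simulate one letter by a block of ℓ + W bits. Read the first ℓ bits deterministically with effect zero, and choose a transition on the letter they encode. Then perform its effect monotonically, in steps of absolute size at most one, while reading W arbitrary bits. Only the original states are accepting.

Using a fresh initial state, take the union with a deterministic zero-effect automaton accepting the lengths not divisible by ℓ + W. This preserves both linear ambiguity and the answer to BU. ∎

## 4. Bounded universality with finite ambiguity

We prove Theorem 3. Let the net 𝒜 have at most k accepting runs from c₀ on each word, and let W bound its absolute effects.

**From runs to paths.** For H ≥ c₀, let 𝒜_H be the following net. It has the same effects as 𝒜, but also records the counter in its state until the counter first exceeds H. From then on it records ∞. Transitions that would make a recorded finite value negative are omitted. The b-bounded runs of 𝒜_H and 𝒜 from c₀ correspond bijectively.

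We claim that for some H, the net 𝒜_H has at most k accepting *paths* per word.

Run k+1 copies of 𝒜 on a common input, and remember in the control state which pairs of copies have used different transitions. Call a configuration of this system *dangerous* if it can reach one in which all copies accept and all pairs have differed. The initial configuration is not dangerous.

The dangerous configurations are upward closed in the counters. By Dickson's lemma, there are finitely many minimal ones. Choose H ≥ c₀ bounding their entries. Then lowering entries that exceed H to H preserves dangerousness.

Suppose 𝒜_H has k+1 distinct accepting paths on one word. At each position, form a configuration from their recorded values, replacing ∞ by H. The last configuration is dangerous.

If the configuration at one position is dangerous, so is the preceding one. To see this, replace ∞ by H + W in the preceding one. The joint step is then executable and leads to a configuration at least as large as the dangerous one. Now lower the entries H + W back to H.

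Hence the initial configuration is dangerous, a contradiction. This proves the claim.

A product construction decides whether a given net has at most k accepting paths per word. So we can find a suitable pair (H,k) by enumeration.

**Deciding BU.** Fix ℓ with 0 ≤ ℓ ≤ k. Consider words annotated with ℓ distinct accepting paths of 𝒜_H, such that the word has no other accepting path. On each of these paths, the transitions of one prefix are marked.

The annotated words form an effectively regular language, because having at least ℓ+1 accepting paths is a regular property. The effects e₁,…,e_ℓ of the marked prefixes are linear functions of the numbers of occurrences of the annotated letters. By Parikh's theorem [10], the letter-count vectors of a regular language form an effectively Presburger-definable set. So the set S_ℓ of possible tuples (e₁,…,e_ℓ) is effectively Presburger-definable.

A bound b fails exactly when, on some word, every accepting path leaves [0,b]. Equivalently, for some ℓ ≤ k there is a tuple in S_ℓ with c₀ + e_i ∉ [0,b] for all i. The existence of a bound that does not fail is therefore a Presburger sentence, and is decidable. ∎

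## 5. Initial-value universality with polynomial ambiguity

We prove Theorem 4. Remove all states that lie on no accepting path, and answer no if none remain. Among transitions with the same source, letter and target, keep only one of largest effect. These changes preserve polynomial ambiguity and the language from each initial value.

Put n = |Q| and D = 2n³. Call the numbers 1,…,D *slots*.

### 5.1 Ordering the paths

The following lemma is the only place where polynomial ambiguity is used.

**Lemma 8.** For every word a₁…a_ℓ there are injections λ₀,…,λ_ℓ from Q to the slots such that λ_{i−1}(p) ≤ λ_i(q) whenever there is an a_i-transition from p to q.

*Proof.* Two states in the same strongly connected component are joined by at most one path on any given word. Otherwise some state would have two cycles on the same word, giving exponential ambiguity.

Form a graph with vertices (i,q), arranged in columns i = 0,…,ℓ. Its edges (i−1,p) → (i,q) are the a_i-transitions that stay within a component. Any two vertices are joined by at most one path.

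Define the Strahler number φ(x) of a vertex, working from right to left. If x has no successor, φ(x) = 1. Otherwise let r be the largest value of φ on its successors. Put φ(x) = r if exactly one successor attains r, and φ(x) = r + 1 otherwise. Then φ does not increase along edges, and each vertex has at most one outgoing edge preserving φ.

We claim that some column contains at least φ(x) descendants of x, counting x itself. By induction, only the case of two successors x′, x″ of value φ(x) − 1 needs proof. Their sets of descendants are disjoint. Assume the descendants of x″ extend at least as far right as those of x′. A column containing φ(x) − 1 descendants of x′ then also contains a descendant of x″. This proves the claim, so φ ≤ n.

Symmetrically, using predecessors, define ψ with values in {1,…,n}. It does not decrease along edges, and each vertex has at most one incoming edge preserving ψ.

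Number the components in topological order, and let κ(q) ∈ {0,…,n−1} be the number of the component of q. Define

height(i,q) = 2n·κ(q) + n + ψ(i,q) − φ(i,q).

Heights lie in {1,…,2n²−1}. They do not decrease along any transition, and they strictly increase between components. A height-preserving transition preserves both φ and ψ. So these transitions form a partial matching between consecutive columns.

Colour each column bijectively with 1,…,n, working from left to right, so that matched vertices get the same colour. Then λ_i(q) = n·height(i,q) + colour(i,q) has the required properties. ∎

### 5.2 A finite graph

We define a graph G whose nodes are the partial injections α from Q to the slots. There are at most N = (D+1)ⁿ nodes. A node is *initial* if its domain is {q₀}, and *rejecting* if its domain contains no accepting state.

Edges carry labels in (ℤ ∪ {ω})^D. The label of a walk is the sum of its edge labels, with ω absorbing. Informally, the domain lists the states that runs may occupy, and a finite label entry is the exact effect on the runs in that slot.

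The edge set is the least one closed under the following two rules.

**Letter edges.** Suppose dom β is the set of a-successors of dom α, ignoring counters. Add an edge α → β with the following label v. Set v(k) = e if there are states p, q with α(p) = β(q) = k such that p –(a,e)→ q is the only a-transition from dom α into q. Otherwise set v(k) = ω.

**Deletion edges.** Suppose a closed walk at α, of length at most N, has a label v with a negative entry. Remove from dom α all states p for which v(α(p)) is negative, obtaining β. Add an edge α → β whose label is 0 where v is 0, and ω elsewhere.

By induction, if an edge has a finite k-th entry, then slot k is occupied at both its ends. So a deletion edge strictly shrinks the domain. All finite entries of edge labels have absolute value at most W.

**Lemma 9.** If a rejecting node is reachable from an initial node, then IVU fails.

*Proof.* Call a triple (α,v,β) *realizable* if for every c there is a word u with the following property. Every run on u that starts in a state p ∈ dom α with counter at most c ends in a state q ∈ dom β. Moreover, if v(β(q)) is finite, then α(p) = β(q) and the run has effect v(β(q)).

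A letter edge is realized by its letter.

Realizable triples compose, with labels added. Choose u for the first triple and the bound c. Then choose a word for the second triple and the bound c + |u|W.

Now consider a deletion edge arising from a realizable closed walk (α,v,α). By composition, (α,(c+1)v,α) is realizable. Take its word for the bound c. No run can end in a slot where v is negative, since its effect would be at most −c−1. A run ending in a slot where v is zero started in that slot and has effect zero. So the deletion edge is realizable.

By induction, all edges and walks are realizable. A walk from an initial node to a rejecting node therefore gives a rejected word for every c. ∎

### 5.3 The converse

Put T = 3^D·N, K = NW + 1 and B = 3K²T.

**Lemma 10.** If no rejecting node is reachable from an initial node, then every word has an accepting run from D(B + W).

*Proof.* Fix a word, and injections λ_i as in Lemma 8. We build a walk in G starting from the restriction of λ₀ to {q₀}. After i letters, the current node will be a restriction of λ_i.

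Alongside the walk, maintain a simple path called the *stack*. Append each edge taken to the stack. If it closes a cycle, remove that cycle, and say that the cycle is *popped*. A popped cycle is based at the current node and has length at most N.

The *type* of a popped cycle consists of its base node and the signs of its label entries, with ω counted as positive. There are at most T types. A type with a negative sign determines a deletion edge.

The walk proceeds as follows.

- Suppose the last edge popped a cycle whose type has a negative sign, and the total number of pops of that type is now a multiple of K. Then take the corresponding deletion edge.
- Otherwise take the letter edge for the next letter a_i, leading to the appropriate restriction of λ_i. If the word is exhausted, stop.

The process terminates, because deletion edges shrink the domain.

**Claim.** Let I be a contiguous part of the walk. Suppose slot k is occupied at every node of I, and every letter edge of I has a finite k-th entry. Then these entries sum to at least −B.

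To prove the claim, define the *value* of an edge as its k-th entry if that is finite, and as zero otherwise. Deletion edges have value zero, so the sum in question is the total value V of I.

Among the cycles popped during I, let x₋, x₊ and x_ω count those whose k-th label entry is negative, finite and positive, and ω, respectively. Every popped cycle, and the stack at either end of I, has value of absolute size at most NW. The starting stack and I together contain the same edge occurrences as the popped cycles and the final stack. Therefore

V ≥ x₊ − NW(x₋ + x_ω + 2). (2)

A type that is negative at k is popped at most K times during I. Otherwise one of its first K pops would trigger a deletion edge inside I that vacates slot k. Hence

x₋ ≤ KT. (3)

Let y count the edges of I whose k-th entry is ω. All of them are deletion edges. Each cycle counted by x_ω contains one of these edges or an edge of the starting stack. Each edge occurrence is popped at most once, so x_ω ≤ y + N.

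Except possibly for the first edge of I, each of these y edges is triggered by a pop during I. The type of that pop is nonzero at k. It is not negative at k, because slot k stays occupied. So the pop is counted by x₊ or x_ω. A type popped j times during I triggers at most j/K + 1 deletions. Consequently

x_ω ≤ N + 1 + T + (x₊ + x_ω)/K.

Since K − 1 = NW, this gives

NW·x_ω ≤ x₊ + K(N + T + 1). (4)

Substituting (3) and (4) into (2) yields

V ≥ −K(N + T + 1) − NW(KT + 2) ≥ −3K²T.

This proves the claim.

The last node of the walk is not rejecting. Choose an accepting state in its domain, and trace a path of the net backwards along the walk. Across a deletion edge, keep the current state. Across a letter edge α → β, let q be the current state and k = β(q).

- If the k-th entry is finite, use the unique transition defining it. The slot stays k.
- If it is ω, use a transition on the current letter into q from a state p ∈ dom α with α(p) < k.

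The transition in the second case exists. The state q has a predecessor in dom α, and by Lemma 8 all its predecessors have slots at most k. If they all had slot k, there would be exactly one transition into q, and the entry would be finite.

We obtain an accepting path on the given word. Read forwards, it increases its slot at most D − 1 times, and each of these transitions has effect at least −W. The claim applies to each intervening part, and to each prefix of such a part. Hence every prefix of the path has effect at least −D(B + W). ∎

### 5.4 Complexity

By Lemmas 9 and 10, IVU fails exactly when G has a walk from an initial node to a rejecting node. If IVU holds, the value D(B + W) = W²·2^O(n³) suffices.

An edge of G can be generated nondeterministically in polynomial space. For a letter edge this is immediate. For a deletion edge, guess the closed walk one edge at a time, generating those edges recursively. Store only its base node, its current node, its length and its accumulated label. These take polynomially many bits.

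Every edge of that closed walk has strictly more finite label entries than the resulting deletion edge, because a negative entry becomes ω. So the recursion depth is at most D + 1.

Thus failure of IVU is decidable in nondeterministic polynomial space. By Savitch's theorem, IVU is in PSPACE.

For hardness, emptiness of the intersection of a list of deterministic finite automata is PSPACE-complete [6]. Take the union of their complements, with a fresh initial state and all effects zero. This net is finitely ambiguous, and it satisfies IVU exactly when the intersection is empty. This completes the proof of Theorem 4. ∎

## 6. Remaining questions

The ambiguity thresholds for both problems are exact. I do not know whether five states is optimal in Theorem 1, where the alphabet and the effects are part of the input. The exact complexity of the problem in Theorem 3 is also left open.
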